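\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\pa}{\mathfrak{p}}
\newcommand{\sol}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Normal forms at every point for two-dimensional metrics\\ with exactly one essential projective vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to isometry, the germs of smooth two-dimensional metrics whose projective algebra is spanned by one essential vector field. Normal forms were known near almost every point \cite{Mat,MV}. Ours hold at every point, including the zeros of the field. All germs are real-analytic, except for one Lorentzian family in which metrics of different types meet along a null geodesic.
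\end{abstract}

\begin{center}\footnotesize MSC 2020 classes: 53A20, 53A55, 53B10\end{center}

\section{Introduction}

By a metric we mean a $C^\infty$ metric of any signature on a surface. Isometries of germs $(g,p)$ preserve the base point, and Killing fields are understood to be non-trivial.

\begin{definition}
A vector field is \emph{projective} if its flow preserves unparametrized geodesics. It is \emph{essential} if, in addition, it is not an infinitesimal homothety. The germs at $p$ of projective vector fields form the algebra $\pa(g,p)$.
\end{definition}

\begin{problem}[Lie \cite{Lie}]
Describe the metrics that admit a non-zero projective vector field.
\end{problem}

\noindent Metrics with a homothety depend on arbitrary functions, and the interest lies in essential fields. Near almost every point, the problem was solved in \cite{BMM} for $\dim\pa\ge2$, and in \cite{Mat,MV} for $\dim\pa=1$. For $\dim\pa\ge2$ the remaining points have recently been treated in \cite{MMS}. Here we treat them for $\dim\pa=1$. Together, these results cover every germ with an essential projective vector field.

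\paragraph{Structure of the paper.} The rest of this section sets up the equations. Section~\ref{sec:lie} recalls earlier work and states the results. Section~\ref{sec:killing} proves an extension theorem for Killing fields. Section~\ref{sec:prep} constructs the normal forms, and Section~\ref{sec:main} shows that the list is complete and sharp.

\subsection{Benenti tensors and degree of mobility}

Let $\sigma=|\det g|^{1/3}g^{-1}$. The solutions of the linear metrizability equations are the tensors $L\sigma$, where $L$ is a \emph{Benenti tensor}, i.e.\ a self-adjoint endomorphism with
\begin{equation}\label{eq:sin}
\nabla_kL_{ij}=\lambda_ig_{jk}+\lambda_jg_{ik},\qquad \lambda=\tfrac12\tr L .
\end{equation}
They form a space $\sol$, whose dimension is the \emph{degree of mobility}. The metrics projectively equivalent to $g$ are $g[L]=g(L^{-1}\cdot,\cdot)/\det L$, and $g[L]$ corresponds to $\operatorname{sgn}(\det L)L\sigma$. We use the following standard facts, see \cite{BMM,EM,Nom}.

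\begin{itemize}
\item[(F1)] Killing fields, projective fields and Benenti tensors correspond to parallel sections of linear connections. On a connected set they are determined by one germ, and $L$ even by one $2$-jet. If $g$ is analytic, they are analytic and can be continued along paths.
\item[(F2)] Having a Killing field, and having constant curvature, are properties of the projective class.
\item[(F3)] The form $g((\tr L\,\Id-L)\cdot,\cdot)$ is a Killing tensor. Hence, if $L-\rho\Id$ has rank one near $p$ for a constant $\rho$, there is a Killing field near $p$.
\end{itemize}

In null coordinates $(u,v)$, which are complex conjugate if $g$ is definite, write
\[
g=2f\,du\,dv,\qquad L=\begin{pmatrix}\lambda&Af\\ Bf&\lambda\end{pmatrix},\qquad
g[L]=\frac{2\lambda f\,du\,dv-f^2(B\,du^2+A\,dv^2)}{(\lambda^2-ABf^2)^2}.
\]
The coefficients $A$ and $B$ transform like those of $A\partial_u^2$ and $B\partial_v^2$. As in \cite{BMP}, Equation~\eqref{eq:sin} becomes
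\begin{equation}\label{eq:null}
A=A(u),\quad B=B(v),\qquad \lambda_v=Af_u+\tfrac12A'f,\qquad \lambda_u=Bf_v+\tfrac12B'f .
\end{equation}
Where $AB\neq0$, the eigenvalues $x,y=\lambda\pm f\sqrt A\sqrt B$ therefore satisfy
\begin{equation}\label{eq:char}
\sqrt A\,x_u=\sqrt B\,x_v,\qquad \sqrt A\,y_u=-\sqrt B\,y_v .
\end{equation}
With $2\,ds_{1,2}=du/\sqrt A\pm dv/\sqrt B$ and $q_i=ds_i^2$, this yields Dini's form
\begin{equation}\label{eq:dini}
g=(x-y)(q_1-q_2),\qquad x=x(s_1),\quad y=y(s_2).
\end{equation}
Either $(x,q_1)$ and $(y,q_2)$ are real, or the first pair is holomorphic and the second is its conjugate.

\subsection{Action of the projective vector field}

A field $w$ is projective if and only if $\lie_w\sigma\in\sol$. Let $V\subset\sol$ be the span of $\sigma,\lie_w\sigma,\lie_w^2\sigma,\dots$ Then $w$ is essential if and only if $\dim V\ge2$. If $\dim V=2$, we say that $(g,w)$ is of \emph{pencil type}. In terms of the tensor $L$ defined by $\lie_w\sigma=-L\sigma$, this means
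\begin{equation}\label{eq:star}
\lie_wg=g\big((L+\tr L\,\Id)\cdot,\cdot\big),\qquad \lie_wL=\chi(L),\qquad \chi(t)=t^2-\alpha t+\delta,
\end{equation}
where $\chi$ is the characteristic polynomial of $-\lie_w|_V$. Equations of this kind go back to Solodovnikov \cite{Sol}, see also \cite{Mat,MV2}. We shall see that $\delta=0$ forces a Killing field. Otherwise we rescale $w$ so that
\begin{equation}\label{eq:norm}
\delta=\pm1,\qquad\alpha\ge0 .
\end{equation}
This fixes $w$, up to sign if $\alpha=0$. The normal forms involve the solutions of
\begin{align}
\chi F'&=3(t-\alpha)F,\label{eq:F}\\
2\chi W''-(t+\alpha)W'+W&=0.\label{eq:W}
\end{align}
If $\chi$ has roots $a\ne b$, then off the roots $F=c\,(t-a)^m(t-b)^{3-m}$, where
\[
m=m(a)=\frac{3b}{b-a}
\]
is called the \emph{exponent} of $a$. Since $\delta\neq0$, we have $m\ne0,3$. If $\chi=(t-1)^2$, then $F=c\,(t-1)^3e^{3/(t-1)}$. Differentiating \eqref{eq:W} shows that, off the roots, $W''$ is a constant multiple of $|F|^{-1/2}$ for any non-zero solution $F$.

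\begin{definition}
A \emph{block} is one of the following pairs $(x,q)$, defined near $s=0$ on the real or the complex line.
\begin{itemize}
\item \emph{Regular:} $x=x_0+s$ and $q=ds^2/F(x)$, where $\chi(x_0)\ne0$ and $F\ne0$ solves \eqref{eq:F}.
\item \emph{Singular of order $n\ge2$:} $x=a+\eps s^n$ and $q=c\,\big(\frac{x-b}{a-b}\big)^{-1-2/n}ds^2$, where $a$ is a simple root of exponent $2-2/n$, $c\neq0$ and $\eps=\pm1$. For odd $n$ we take $\eps=1$.
\end{itemize}
For complex blocks we require $\operatorname{Im}x(0)>0$. A complex singular block then has $a=i$ and $n=4$; we take $\eps=1$ and regard $c$ modulo sign.

For two blocks put $F_1=dx^2/q_1$ and $F_2=dy^2/q_2$; these functions solve \eqref{eq:F}. The pair is \emph{exceptional} if $F_1$ and $F_2$ are the same cubic polynomial, or if $\alpha=0$ and the constants $F_1^2/\chi^3$ and $F_2^2/\chi^3$ are equal.
\end{definition}

\section{Lie's Problem}\label{sec:lie}

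\subsection{State of the Art}

Matveev \cite{Mat} found the projective classes with one essential field near generic points. Manno and Vollmer \cite{MV} corrected the description of their Killing fields and degrees of mobility. Their main result, \cite[Theorem~4]{MV}, gives normal forms near almost every point, provided that $\dim\pa=1$ on every neighborhood. We do not use that theorem, but we rely on the following consequence of Theorems~1--3 and Proposition~4 of \cite{MV}.

\begin{proposition}[\cite{Mat,MV}]\label{prop:known}
(a) Let $\delta\ne0$. A metric \eqref{eq:dini} with regular blocks has a Killing field if the pair is exceptional, and has $\dim\pa=1$ otherwise. A metric $\pm2(u+W'(v))\,du\,dv$, where $W$ solves \eqref{eq:W} and $\chi W''\ne0$, has $\dim\pa=1$.

(b) Let an essential field span the projective algebra of every connected open set, and let the degree of mobility be at least $3$. Then near almost every point the metric is projectively equivalent to
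\[
g_1=2(u+v^2)\,du\,dv,\qquad\text{with}\quad w=2u\partial_u+v\partial_v .
\]
The Benenti tensors of $g_1$ are spanned by $\Id$, $L_2$ and $L_3$, where $(\lambda,A,B)=(v,1,0)$ for $L_2$ and $(\lambda,A,B)=(v^3+9uv,6u,\frac92)$ for $L_3$.
\end{proposition}

\noindent In the notation of \cite{MV}, the cases I, II, III are those in which $\chi$ has two real roots, a double root, or non-real roots, and $\xi=2/(2-m)$. The exceptional pairs correspond to the values of $h$ and $C$ excluded in Theorem~1 or listed in Theorem~3 of \cite{MV}. Those of the first kind have constant curvature. Those of the second kind are, over $\mathbb C$, the case $\xi=4$, $h=1$.

Three questions are left open by these papers. The first is which germs occur at non-generic points, for instance at zeros of $w$ or where eigenvalues of $L$ collide. The second is whether different normal forms can be joined smoothly. The third is what happens if $\dim\pa(g,p)=1$ while the algebra is larger on nearby open sets.

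Manno, Matveev and Salis \cite{MMS} answer the corresponding questions when there are two projective fields. In particular they show that different types then never coexist on a connected surface. Akpan and Bolsinov \cite{AB} give normal forms, with analytic functional parameters, for a metric with a quadratic integral near singular points. The flow of $\sqrt B\,\partial_v$, which underlies our families (C)--(E), appears in their formulas too. Our proofs use neither classification.

\subsection{Main results of this paper}

\begin{theorem}\label{thm:main}
Let the germ $(g,p)$ admit an essential projective vector field. The following are equivalent:
\begin{itemize}
\item[(a)] $\dim\pa(g,p)=1$;
\item[(b)] there is no Killing field near $p$;
\item[(c)] $(g,p)$ is isometric to one of the germs below.
\end{itemize}
In (A)--(C), the polynomial $\chi$, subject to \eqref{eq:norm}, is part of the data.

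\medskip\noindent\textbf{(A) Liouville case.} The metric \eqref{eq:dini} for an unordered, non-exceptional pair of real blocks with $x(0)\ne y(0)$.

\medskip\noindent\textbf{(B) Complex Liouville case.} The metric \eqref{eq:dini} for a complex block and its conjugate, forming a non-exceptional pair. In (A) and (B) the field is $w=\chi(x)\partial_x+\chi(y)\partial_y$.

\medskip\noindent\textbf{(C) Jordan block and transition case.} The germ at $(u_0,\rho)$ of
\begin{equation}\label{eq:C}
g=\Big(\sum_{j\ge0}\frac{u^je_j'(v)}{(2j+1)!}+\frac{W'(v)}{\sqrt{|u|}}\Big)du\,dv,\qquad
e_j=\big(F\partial_v^2+\tfrac12F'\partial_v\big)^jv .
\end{equation}
Here $F$ and $W$ are smooth solutions of \eqref{eq:F} and \eqref{eq:W} near $\rho$, with $W'(\rho)=0$, and one of the following holds.
\begin{itemize}
\item[(C1)] $W=0$, $u_0=0$, $\chi(\rho)\ne0$, $\alpha\ne0$, and $F$ is not a polynomial of degree at most $3$.
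\item[(C2)] $F=0$, $W\not\equiv0$, $u_0\ne0$, and either $\chi(\rho)\ne0$ or $\rho$ is a simple root of exponent $-2,-4,-6,\dots$
\item[(C3)] $W=0$, $F\not\equiv0$, $u_0\in\R$, and $\rho$ is a simple root of exponent $4,5,6,\dots$
\item[(C4)] $\chi=(t-1)^2$, $\rho=1$, $F=0$ for $t\ge1$, $W=0$ for $t\le1$, and
\[
F=c_1(t-1)^3e^{\frac3{t-1}}\quad(t<1),\qquad W''=c_2(t-1)^{-\frac32}e^{-\frac3{2(t-1)}}\quad(t>1),
\]
where $(c_1,c_2)\ne(0,0)$ and $u_0\in\R$, with $u_0\ne0$ if $c_2\ne0$.
\end{itemize}
The field is given by \eqref{eq:PQ} below.

\medskip\noindent\textbf{(D) Exponential case.} The germ at $(0,0)$ of $g_0[\Id+L_0]$, where $(g_0,L_0)$ is given by
\[
f=\kappa(e^u-Cv^{k-1}e^{-ku}),\qquad\lambda=ve^u+Cv^ke^{-ku},\qquad A=1/\kappa,\qquad B=v^2/\kappa,
\]
with an integer $k\ge2$ and $\kappa,C\in\R\setminus\{0\}$. The field is $(k-1)\partial_u+(k+1)v\partial_v$.

\medskip\noindent\textbf{(E) Power case.} The germ at $(u_0,0)$ of $g_0[\Id+L_0]$, where $(g_0,L_0)$ is given by
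\begin{gather*}
f=\frac{E_+-E_-}{2\sqrt\beta},\qquad\lambda=\frac{\eps v^{k/2}(E_++E_-)}{k-2},\qquad A=\eps,\qquad B=\frac{4\eps\beta v^k}{(k-2)^2},\\
E_\pm=(C\pm\sqrt\beta)\big(1\mp\sqrt\beta\,uv^{k/2-1}\big)^{-k/(k-2)} .
\end{gather*}
Here $k\ge3$ is an integer, $k\ne4$, $\eps=\pm1$, and $u_0,\beta,C\in\R$ with $C^2\ne\beta$, and $C=0$ for odd $k$. The formulas are read as power series, in which all square roots cancel. The field is $(2-k)u\partial_u+2v\partial_v$.

\medskip\noindent\textbf{(S) Superintegrable case.} Let $g_K=g_1[K_1\Id+K_2L_2+K_3L_3]$ with $K_2K_3\ne0$.
\begin{itemize}
\item[(S1)] The germ of $g_K$, with $K_1=1$, at a point where $u+v^2\ne0$ and $g_K$ is defined.
\item[(S2)] The germ at $(s,r)=(s_0,0)$ of the pullback of $g_K$ under $u=\frac1{12}(s-r^{-2})^2$, $v=\frac12(s+r^{-2})$, where $K_1=\pm1$ and $K_1-\frac12K_2s_0+K_3s_0^3\ne0$.
\end{itemize}
The fields are $2u\partial_u+v\partial_v$ and $s\partial_s-\frac12r\partial_r$, respectively.

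\medskip\noindent Different data give non-isometric germs, apart from two involutions. If $\alpha=0$, one may replace every block $(x,q)$ by $(-x,-q)$, and $(\rho,u_0,F(t),W(t))$ by $(-\rho,-u_0,-F(-t),-W(-t))$. In (E), one may substitute $(u,v)\to(-u,-v)$.
\end{theorem}

\noindent The metrics of \cite{MV} correspond to (A) and (B) with regular blocks, to (C2) with $\chi(\rho)\ne0$, and to (S1).

\begin{corollary}\label{cor}
Let $\pa(g,p)$ be spanned by an essential field $w$.
\begin{itemize}
\item[(i)] The germ is analytic in suitable coordinates if and only if it is not of type (C4). Definite germs are always analytic.
\item[(ii)] If $w(p)=0$, this zero is isolated. The eigenvalues of the linearization of $w$ are proportional to $(2,-l)$ for an integer $l\ge1$, to $(1,0)$, or to $(i,-i)$. All these cases occur. For definite metrics exactly $(1,-1)$ and $(2,-1)$ occur.
\end{itemize}
\end{corollary}

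\begin{remark}
In (C4) with $c_1c_2\ne0$, a real or complex Liouville metric meets a Jordan block metric along the null geodesic $v=1$, and $\dim\pa=1$ on every connected open subset. If $c_1c_2=0$, the metric is flat on exactly one side. So the non-coexistence theorem of \cite{MMS} has no analogue for one projective field.
\end{remark}

To control the Killing fields of nearby open sets, we need the following statement.

\begin{theorem}\label{thm:killing}
Assume that, near each point of a dense open set, $g$ has a Killing field and degree of mobility at least $3$. Then $g$ has a Killing field near every point.
\end{theorem}

\noindent On the dense set, such metrics have constant curvature or are those of Koenigs \cite{Koe}. The same conclusion is reached in \cite[Theorem~4]{MMS}, also by following geodesics, for surfaces carrying two projective fields.

\section{Proof of Theorem~\ref{thm:killing}}\label{sec:killing}

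Let $R$ be the Gaussian curvature and $\Omega=\{dR\ne0\}$. Let $J$ be a (local) skew endomorphism with $J^2=\pm\Id$.

\begin{lemma}\label{la:omega}
Near each point of $\Omega$ there is a Killing field $K=\varphi J\grad R$. It is unique up to a constant factor, and $\varphi$ has no zeros.
\end{lemma}
\begin{proof}
A Killing field annihilates $R$, so it has this form. At a zero, $\nabla K$ would be a non-zero multiple of $J$ annihilating $dR$, which is impossible. Let $\vartheta$ be the $1$-form dual to $J\grad R$. The Killing equation reads $\operatorname{Sym}\nabla\vartheta=-d\log|\varphi|\odot\vartheta$. The bundle map $\omega\mapsto\omega\odot\vartheta$ is injective on $\Omega$. By density, $\operatorname{Sym}\nabla\vartheta=-\omega\odot\vartheta$ holds on all of $\Omega$ with a unique smooth $\omega$, and $\omega$ is closed.
\end{proof}

\begin{lemma}\label{la:ode}
Along a geodesic $\gamma$ in $\Omega$, the function $\eta=|\varphi|^{2/5}$ satisfies
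\[
\dddot\eta+4\Pi\dot\eta+2\dot\Pi\eta=0,\qquad\Pi=R\,g(\dot\gamma,\dot\gamma).
\]
\end{lemma}
\begin{proof}
It suffices to prove this on a dense subset of $\Omega$. A metric with a null Killing field is flat. So we may assume that $\pm g=dr^2+\eps h(r)^2d\theta^2$, $K=\partial_\theta$, and that the degree of mobility is at least $3$. The overall sign does not affect the claim, and we drop it. Then $R=-h''/h$ and $|\varphi|=|h/R'|$.

Put $\ell_1=L^r_r$, $\ell_2=L^\theta_\theta$ and $L_{r\theta}=h\psi$. Equation~\eqref{eq:sin} becomes
\[
\partial_r\ell_2=0,\quad\partial_\theta\ell_1=2h'\psi,\quad\partial_\theta\ell_2=2(h\psi_r-h'\psi),\quad
\eps\psi_\theta+h'(\ell_1-\ell_2)=\tfrac12h\,\partial_r\ell_1 .
\]
The solutions with $\psi=0$ form a plane. Hence the functions $\psi$ form a non-zero, finite-dimensional, $\partial_\theta$-invariant space, whose complexification contains some $\tau(r)e^{\nu\theta}\not\equiv0$. By the first and third equations, $c=h\tau'-h'\tau$ is constant, so $\tau''=-R\tau$. We work where $\tau\ne0$.

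Let $N=h'\tau'+Rh\tau$, so that $N'=R'h\tau$. The $\theta$-derivative of the fourth equation is
\[
\eps\nu^2\tau-4ch'+hN=0 .
\]
Dividing by $\tau$ and differentiating gives $3cN+h\tau N'=0$. Therefore $N=c'h^3\tau^{-3}$ with a constant $c'$, and $R'=-3cc'h\tau^{-5}$. Thus $\eta$ is a constant multiple of $\tau^2$. Moreover
\[
\nabla^2\tau+R\tau g=\eps hN\,d\theta^2=\eps c'\tau^{-3}\,g(K,\cdot)^2 .
\]
Along $\gamma$ we get $\ddot\tau+\Pi\tau=\mathrm{const}\cdot\tau^{-3}$, which implies the stated equation for $\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:killing}]
If $R$ is constant near the given point $p$, there is nothing to prove. Otherwise take a geodesic $\gamma:[0,1]\to M$ from a point of $\Omega$ to $p$. For a Killing field write $\nabla K=\kappa J$. The pair $(K,\kappa)$ obeys a linear ODE along curves, and we use it to transport the field of Lemma~\ref{la:omega} from $\gamma(0)$ over all of $[0,1]$. Since $\nabla_{\dot\gamma}K=\kappa J\dot\gamma$, the zeros of the transported $K$ are simple, hence finite in number.

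Let $t_1$ be the first time at which $dR$ vanishes. By Lemma~\ref{la:ode}, $\varphi$ is bounded on $[0,t_1)$. Hence $K(t_1)=0$, $\kappa(t_1)\ne0$, and $\nabla^2R\ne0$ at $\gamma(t_1)$. In the limit $t\to t_1$, the identity $\lie_K\nabla^2R=0$ says that this Hessian is annihilated by $J$, acting as a derivation. So it is a non-zero multiple of $g$, and a punctured disc around $\gamma(t_1)$ lies in $\Omega$.

The monodromy of $K$ around the puncture is a scalar. It is an eigenvalue of the transport along arbitrarily short loops, and so it equals $1$. A parallel section of a smooth connection extends over a puncture. Thus $K$ is a Killing field near $\gamma(t_1)$, and $\gamma$ re-enters $\Omega$. Each repetition of this argument uses a new zero of $K$, so we reach $p$ after finitely many steps.
\end{proof}

\section{Preparations and construction of the normal forms}\label{sec:prep}

In null coordinates, with $w=P\partial_u+Q\partial_v$, Equations~\eqref{eq:star} read
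\begin{gather}
2P_v=Af,\qquad 2Q_u=Bf,\qquad (fP)_u+(fQ)_v=3\lambda f,\label{eq:g}\\
2AP_u-A'P=(\alpha+\lambda)A,\qquad 2BQ_v-B'Q=(\alpha+\lambda)B,\label{eq:AB}\\
P\lambda_u+Q\lambda_v=\chi(\lambda)+ABf^2 .\label{eq:tr}
\end{gather}

\subsection{Points of constant algebraic type}

In this subsection $(g,w)$ is of pencil type.

\begin{lemma}\label{la:blocks}
Let $L(p)$ have distinct eigenvalues. If $\chi(x(p))\ne0$, then $(x,q_1)$ is a regular block. If $\chi(x(p))=0$ and $\delta\ne0$, then $x$ is constant or $(x,q_1)$ is a singular block. Conversely, \eqref{eq:star} holds for any metric \eqref{eq:dini} built from blocks, with $w=\chi(x)\partial_x+\chi(y)\partial_y$.
\end{lemma}
\begin{proof}
Write $q_1=\pm ds^2$ with $s(p)=0$. As $\lie_wL$ is diagonal, the $s$-component of $w$ is a function $Z(s)$. Then \eqref{eq:star} is equivalent to
\[
Zx'=\chi(x),\qquad 2Z'=x+\alpha,
\]
and the analogous equations for $y$. Where $\chi(x)\ne0$, they say that $Z\partial_s=\chi(x)\partial_x$ and that $F=\pm x'^2$ solves \eqref{eq:F}. This proves the first claim. It also proves the converse, because for a singular block $\chi(x)\partial_x=\frac sn(x-b)\partial_s$ is smooth.

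Let $x(0)=a$ be a root, let $b=\alpha-a$ be the other one, and let $x$ be non-constant. Uniqueness for ODEs gives $Z(0)=0$.

Suppose $2a+b=0$. Then $a\ne b$ and $2Z'=x-a$, so $(x-b)/Z^2$ is locally constant where $Z\ne0$. Hence $Z$ cannot tend to zero at the end of an interval on which $Z\neq0$. So $Z\equiv0$ and $x\equiv a$, a contradiction.

Thus $Z$ has a simple zero. On either side of $0$, the equation $Z(x-a)'=(x-b)(x-a)$ makes $x-a$ a constant multiple of $|s|^n$ times a smooth positive function, with $n=2(a-b)/(2a+b)$. In the holomorphic case the same holds with $s^n$ and a holomorphic unit. Smoothness forces $n$ to be a positive integer. So $a$ is simple and $m(a)=2-2/n$, and $n\neq1$ since $b\ne0$. In a coordinate with $x=a+\eps s^n$, the form $q_1=dx^2/F(x)$ is that of a singular block. If $b=\bar a\ne a$, then $n$ is real only for $\alpha=0$, and then $n=4$.
\end{proof}

\begin{lemma}\label{la:jordan}
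If $A=\eps=\pm1$, $B=0$ and $\lambda=v$, the solutions of \eqref{eq:null} and \eqref{eq:g}--\eqref{eq:tr} are
\[
f=\eps(u+W'(v)),\qquad 2P=(\alpha+v)u+W(v),\qquad Q=\chi(v),
\]
where $W$ solves \eqref{eq:W}. If instead $A=\eps$ and $\lambda$ is constant, then $g$ is flat.
\end{lemma}
\begin{proof}
Equations~\eqref{eq:tr} and \eqref{eq:AB} give $Q$ and $P$. The first equation of \eqref{eq:g} gives $f$, and the last one becomes \eqref{eq:W}. For constant $\lambda$ we have $f_u=0$.
\end{proof}

\begin{lemma}\label{la:delta}
If $\delta=0$, there is a Killing field near every point.
\end{lemma}
\begin{proof}
If $f$ is affine in $(u,v)$, or affine in the product $uv$, then $2f\,du\,dv$ has a Killing field. Its degree of mobility is at least $3$, since \eqref{eq:null} can be solved for $\lambda$ for all constants $A,B$. By Theorem~\ref{thm:killing} and (F2), it suffices to show that near generic points $g$ is projectively equivalent to such a metric or has constant curvature.

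Where the eigenvalues are distinct, each of them is generically constant or belongs to a regular block, and then $F=ct^3$. If $y\equiv0$, then $g=x(q_1-q_2)$ is flat or a multiple of $s^{-2}(ds^2\pm d\tilde s^2)$, so its curvature is constant. If $xy\ne0$, then
\[
g[L]=(1/y-1/x)(q_1/x-q_2/y)
\]
is a flat metric times an affine function.

Where $L$ is a Jordan block, Lemma~\ref{la:jordan} applies generically. The solutions of \eqref{eq:W} are spanned by $t+\alpha$ and $\sqrt{|t|}$. After a translation of $u$, the metric is a multiple of $(c+u\tilde v)\,du\,d\tilde v$ with $\tilde v=\sqrt{|v|}$.

Finally, $L$ is not scalar on any open set, by \eqref{eq:null} and (F1).
\end{proof}

\subsection{The metrics (C)}

From now on \eqref{eq:norm} holds. Let $F,W$ be smooth solutions of \eqref{eq:F}, \eqref{eq:W} near $\rho$, with $FW\equiv0$ and $W'(\rho)=0$. We call $(\rho,u_0,F,W)$ \emph{admissible} if either $u_0=0$ and $W=0$, or $u_0\ne0$ and $F=O((t-\rho)^3)$.

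At a simple root, a non-zero $F$ is smooth only if $m$ is a positive integer, and a non-zero $W''$ only if $-m/2$ is one. At the double root, only the decaying branches are smooth. So the admissible data are (C1)--(C4) and the following:
\begin{equation}\label{eq:rest}
W=0\text{ and $F$ is a polynomial of degree}\le3;\qquad\text{or}\qquad \alpha=0\text{ and }F(\rho)\ne0 .
\end{equation}

\begin{lemma}\label{la:model}
For admissible data, \eqref{eq:C} is a smooth metric near $(u_0,\rho)$, and it is analytic unless the data are (C4). It satisfies \eqref{eq:null} and \eqref{eq:star} with $A=4u$, $B=F$, $\lambda=\sum_j u^je_j/(2j)!$ and
\begin{equation}\label{eq:PQ}
P=\alpha u+\sum_{j\ge0}\frac{u^{j+1}e_j}{(2j+1)!}+\frac{uW}{\sqrt{|u|}},\qquad
Q=\chi+\frac F2\sum_{j\ge0}\frac{u^{j+1}e_j'}{(2j+2)!}.
\end{equation}
Where $uF\ne0$, its blocks have $F_1=F_2=4F$. In the cases \eqref{eq:rest} it has a Killing field.
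\end{lemma}
\begin{proof}
Suppose $|F|\le M$ on a complex disc of radius $r$. Apply Cauchy's estimates $j$ times, giving up $r/2j$ of the radius each time. This yields
\[
|e_j|\le r\,(2j)!\,(cM/r^2)^j\qquad(j\ge1)
\]
on the concentric disc of radius $r/2$, with an absolute constant $c$. So for analytic $F$ the series converge for small $u$. If also $F=O((t-\rho)^3)$, they converge for $u$ in any bounded set once $v$ is close to $\rho$.

In (C4), take the disc with center $v<1$ and radius $r=(1-v)/2$. Then $M=O(e^{-1/r})$. Hence the sums over $j\ge1$ tend to zero with all derivatives as $v\to1^-$, uniformly for bounded $u$. For $v\ge1$ they vanish. This proves smoothness. In all cases $2f(u_0,\rho)=1$.

Where $F\equiv0$ and $u\ne0$, the formulas are those of Lemma~\ref{la:jordan}, written in the coordinate $\eps u^2$. Where $F\ne0$ we have $W=0$, and \eqref{eq:null} holds term by term. There the eigenvalues are
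\[
x,y=\exp\big(\pm\sqrt u\,\sqrt F\,\partial_v\big)v,
\]
the images of $v$ under the flow of $\sqrt F\partial_v$ at times $\pm\sqrt u$. Hence $Ax_u^2=F(x)$ and $Ay_u^2=F(y)$, which means $F_1=F_2=4F$.

By Lemma~\ref{la:blocks}, the field $\chi(x)\partial_x+\chi(y)\partial_y$ satisfies \eqref{eq:star}. It is polynomial in $x+y$ and $xy$, which are analytic coordinates near $(0,v)$ when $F(v)\ne0$. So its components are power series in $u$. The first equation of \eqref{eq:AB} determines $P$. Equation~\eqref{eq:tr} gives $Q(0,v)=\chi(v)$, and $2Q_u=Ff$ then determines $Q$. The result is \eqref{eq:PQ}. The equations persist on the whole domain by analyticity in $u$ and continuity in $v$.

In the cases \eqref{eq:rest}, the metric is flat, or analytic with exceptional blocks. The last claim thus follows from Proposition~\ref{prop:known}(a) and (F1).
\end{proof}

\subsection{The listed germs have exactly one projective field}\label{sec:exist}

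For (A)--(C), the field $w$ is projective and essential by Lemmas~\ref{la:blocks} and~\ref{la:model}. Every neighborhood of the base point contains a germ with $\dim\pa=1$ from Proposition~\ref{prop:known}(a). By (F1), $\dim\pa(g,p)=1$.

In (D) and (E), substitution verifies \eqref{eq:null}. For (E) one may use that $v^{k/2}E_\pm$ is a function of $v^{1-k/2}\mp\sqrt\beta\,u$, which is \eqref{eq:char}. The stated fields satisfy
\[
\text{(D)}\quad\lie_wg_0=2k\,g_0,\ \ \lie_wL_0=2kL_0;\qquad\quad
\text{(E)}\quad\lie_wg_0=(4-k)g_0,\ \ \lie_wL_0=kL_0 .
\]
So $g_0[\Id+L_0]$ is of pencil type, with exponent $2$ or $4-4/k$, respectively. In particular $\alpha\delta\ne0$. The metric $g_0$ is not flat and has a proper homothety, so its curvature is not constant. For $v\ne0$ the eigenvalues of $L_0$ are non-zero, so those of $L$ are not roots of $\chi$. By Lemmas~\ref{la:blocks} and~\ref{la:jordan}, Proposition~\ref{prop:known}(a) applies there, and again $\dim\pa(g,p)=1$.

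For (S), only the regularity of (S2) remains to be checked. The eigenvalues of $L_3$ are $(v\pm\sqrt{3u})^3$, that is, $s^3$ and $T^3$ with $T=r^{-2}$. The metric $g_1$ becomes a multiple of $(s^3-T^3)(ds^2-dT^2)$. For a constant $c\ne-s_0^3$, the metric $g_1[c\Id+L_3]$ is thus a multiple of
\[
\frac{s^3r^6-1}{(c+s^3)(1+cr^6)}\Big(\frac{ds^2}{c+s^3}-\frac{4\,dr^2}{1+cr^6}\Big).
\]
This is analytic and non-degenerate at $(s_0,0)$. By (F1), all elements of $\sol$ extend across $r=0$. We have
\[
\det(K_1\Id+K_2L_2+K_3L_3)=(K_1+K_2v)^2+K_1K_3(s^3+T^3)-\tfrac12K_2K_3sT(s^2+3sT+T^2)+K_3^2s^3T^3 .
\]
Divide by $\det(c\Id+L_3)$ and let $T\to\infty$. The limit is non-zero exactly when $K_3(K_1-\frac12K_2s_0+K_3s_0^3)\ne0$, so this is the condition for $g_K$ to extend to a metric. We have proved (c)$\Rightarrow$(a) in Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

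\subsection{Strategy}

The implication (a)$\Rightarrow$(b) is clear, so assume (b). Until Section~\ref{sec:S}, let $(g,w)$ be of pencil type. By Lemma~\ref{la:delta} we may assume \eqref{eq:norm}.

Suppose that $L(p)$ has distinct eigenvalues. By (F3) neither eigenvalue is constant, so Lemma~\ref{la:blocks} gives two blocks. The metric is analytic, and by Proposition~\ref{prop:known}(a) and (F1) the pair is not exceptional. We obtain (A) or (B).

It remains to treat a double eigenvalue $\rho=\lambda(p)$, i.e.\ the case $AB=0$ at $p$. We distinguish cases by the orders of vanishing of $A$ and $B$, exchanging $u$ and $v$ if necessary. We use freely that a vector field in one variable can be linearized at a simple zero, by a coordinate that is unique up to scale.

\subsection{Both $A$ and $B$ vanish to order at least two}

This case does not occur. Computing $\lambda_{uv}(p)$ from \eqref{eq:null} in two ways gives $A''=B''$ at $p$. If this number is zero, then $L-\rho\Id$ has zero $2$-jet. By (F1) it vanishes, and $w$ is a homothety.

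Otherwise we linearize $\sqrt A\partial_u$ and $\sqrt B\partial_v$ to get $A=\beta u^2$ and $B=\beta v^2$. By \eqref{eq:char}, the function $\lambda-\beta uvf$ is annihilated by $u\partial_u+v\partial_v$, so it is constant. Now \eqref{eq:null} gives $uf_u=vf_v$. Hence $u\partial_u-v\partial_v$, multiplied by $i$ in the definite case, is a Killing field.

\subsection{Normal forms (C) with $u_0=0$}

\begin{lemma}\label{la:simple}
If $A$ has a simple zero at $p$, the germ is \eqref{eq:C} for admissible data with $u_0=0$.
\end{lemma}
\begin{proof}
Taking $\big(\int_p du/\sqrt A\big)^2$ as the new coordinate $u$, we achieve $A=4u$.

Suppose that $g$ is definite. Then $B=4v$, $s_1=\operatorname{Re}\sqrt u$, $s_2=i\operatorname{Im}\sqrt u$, and $x(s_1)-y(s_2)=8f\,(s_1^2-s_2^2)$. Therefore both $F_1(t)$ and $F_2(t)$ are asymptotic to $32f(p)(t-\rho)$ as $t\to\rho$. They solve \eqref{eq:F}, so $\rho$ is a simple root of exponent $1$ and $F_1=F_2$ is cubic. Then the curvature is constant, contrary to (b).

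So $g$ is Lorentzian. On $u=0$ we have $\lambda_v=2f\ne0$, and we choose $v=\lambda(0,v)$. On this line, \eqref{eq:AB} and \eqref{eq:tr} give in turn $P=0$, $Q=\chi(v)$ and $\chi B'=3(v-\alpha)B$. Hence $F=B$ solves \eqref{eq:F}. We compare $g$ with the metric \eqref{eq:C} for the data $(\rho,0,F,0)$, which has the same $A$ and $B$.

On a side of $v=\rho$ where $F\equiv0$, we have $\lambda=v$ and $4uf_u+2f=1$. The only solution that is smooth across $u=0$ is $f=\frac12$.

Near a point $(0,v)$ with $F(v)\neq0$, the eigenvalues are functions of $s_1$ and of $s_2$, holomorphic where $uF<0$. They are continuous up to $u=0$, where both equal $v$. This determines them, so the two metrics agree near such a point. By Lemma~\ref{la:blocks}, both metrics are analytic on $\{uF(v)\ne0\}$. In a small coordinate rectangle, every component of this set borders such a point. So the metrics agree near $p$.
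\end{proof}

\subsection{Normal forms (C) with $u_0\ne0$}

In all remaining cases $g$ is Lorentzian, $A(p)\ne0$, and $B=B'=0$ at $p$. Normalize $A=\eps=\pm1$, and let $\ell$ be the line $v=v(p)$. Equations~\eqref{eq:null} and \eqref{eq:g} give
\begin{equation}\label{eq:line}
\lambda=\rho,\qquad Q=\mathrm{const},\qquad f_u=\eps\lambda_v,\qquad f_{uu}=\tfrac12\eps B''f\qquad\text{on }\ell .
\end{equation}
With $\omega=\sqrt{\eps B}$, the eigenvalues are $x,y=\lambda\pm\omega f$, and \eqref{eq:char} becomes
\begin{equation}\label{eq:char2}
x_u=\eps\omega x_v,\qquad y_u=-\eps\omega y_v .
\end{equation}
Note that \eqref{eq:AB} is a regular linear ODE for $B$ wherever $Q\ne0$.

\begin{lemma}\label{la:glue}
If $B''=0$ and $\lambda_v\ne0$ at $p$, the germ is \eqref{eq:C} for admissible data with $u_0\ne0$.
\end{lemma}
\begin{proof}
Choose $u(p)=0$ and $v=\lambda(0,v)$. By \eqref{eq:line}, $f=\eps(u+c)$ on $\ell$, and we orient $u$ so that $c>0$. The coordinates are now fixed.

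\emph{Step 1: on each side of $\rho$, either $B\equiv0$ or $B$ has no zeros.} If $\chi(\rho)\ne0$, then $Q(p)\ne0$ by \eqref{eq:tr}, and $B\equiv0$. If $\chi(\rho)=0$, then \eqref{eq:tr} and its $v$-derivative give $Q=0$ and $Q_v=\chi'(\rho)$ on $\ell$. For a simple root, $Q\ne0$ off $\ell$, and the claim follows.

For the double root $\rho=1$, let $v_1\ne1$ be a boundary point of $\{B\ne0\}$. Then $Q(0,v_1)=0$, so \eqref{eq:tr} gives $\frac12PB'f=\chi(v_1)\ne0$ there. Differentiating \eqref{eq:AB} now gives $Q_v=\alpha+\lambda$ at $(0,v_1)$. This is impossible near $p$, where $Q_v\to0$ and $\alpha+\lambda\to3$.

\emph{Step 2: a side with $B\equiv0$.} Put $F=0$ there. Lemma~\ref{la:jordan}, applied with $u+c$ in place of $u$, gives $f=\eps(u+c+W')$. The function $W=2P-(\alpha+v)(u+c)$ solves \eqref{eq:W}, is smooth up to $\rho$, and has $W'(\rho)=0$.

\emph{Step 3: a side with $B\ne0$.} Put $W=0$ there. All limits are for $v\to\rho$. Since $B$ has a constant sign and $B(\rho)=B'(\rho)=0$, Taylor's formula gives $B'(v)^2\le2|B(v)|\max|B''|$, the maximum being taken between $\rho$ and $2v-\rho$. As $B''(\rho)=0$, it follows that $\omega'\to0$. Hence $x_v$, $y_v$, $\frac{x-\rho}{v-\rho}$ and $\frac{y-\rho}{v-\rho}$ all tend to $1$. Both blocks are therefore regular, and there are solutions $G_1,G_2$ of \eqref{eq:F}, on a thin complex sector with vertex $\rho$, such that
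\[
G_1(x)=\eps x_u^2=Bx_v^2,\qquad G_2(y)=\eps y_u^2=By_v^2 .
\]
On $u=0$ we have $x,y=v\pm d$ with $d=\omega f=o(v-\rho)$. If $\rho$ is the double root, then $G_1(x)\to0$ forces $v<1$, and $B$ and $d$ decay exponentially. So $d=o(\chi(v))$ in either case. By \eqref{eq:F}, the $G_i$ vary only by a factor $1+o(1)$ on the disc $|t-v|\le|d|$. Since they are proportional, they are equal. We put $F=G_1=G_2$ and note that
\begin{equation}\label{eq:BF}
B(v)/F(v)\to1 .
\end{equation}
Let $H$ be the branch of $\sqrt{\eps F}$ with $x_u=H(x)$. Then $y_u=-H(y)$. By \eqref{eq:char2}, the integral $\int_y^xdt/H$ does not depend on $v$. On $u=0$ it is asymptotic to $2d/H(x)=2\eps f/x_v$, which tends to $2c$. Thus
\[
\int_{v-d}^{v+d}\frac{dt}{H(t)}=2c .
\]
For $d=o(\chi(v))$, the $d$-derivative of the left side is $(2+o(1))/H(v)$, so this equation determines $d$. (The other branch of $H$ only exchanges $x$ and $y$.) The equations $x_u=H(x)$ and $y_u=-H(y)$ then determine $x$ and $y$. Hence $g=\frac14(x-y)\big(dx^2/F(x)-dy^2/F(y)\big)$ is determined on this side by $\eps$, $c$ and $F$.

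\emph{Step 4: matching the sides.} If $B\equiv0$ on both sides, then $W$ is smooth. Suppose that $B\ne0$ on some side. If $\rho$ is simple, then \eqref{eq:BF} and the smoothness of $B$ show that $m\geq3$ is an integer and that $F$ is one analytic function on both sides. If $\rho$ is double, then $F$ is as in (C4). So is $W$, because $W'(1)=0$ and \eqref{eq:W} give $W(1)=0$.

Thus $(\rho,\eps c^2,F,W)$ is admissible. By Lemma~\ref{la:model}, the corresponding metric \eqref{eq:C} satisfies the hypotheses of the present lemma, and Steps 2 and 3 assign to it the same $\eps,c,F,W$. So it agrees with $g$ on both sides.
\end{proof}

By (b) and Lemma~\ref{la:model}, the data obtained in Lemmas~\ref{la:simple} and~\ref{la:glue} are among (C1)--(C4).

\subsection{Normal forms (D) and (E)}

Two cases are left: (i) $B''\ne0$ at $p$; (ii) $B''=\lambda_v=0$ at $p$. Take $v(p)=0$.

If $Q(p)\ne0$, then $B\equiv0$ and we are in case (ii). Then \eqref{eq:tr} gives $\chi(\rho)=0$ and $\lambda\equiv\rho$, so $g$ is flat. Hence $Q=0$ on $\ell$, and $\chi(\rho)=0$ by \eqref{eq:tr}.

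The root $\rho$ is simple. In case (i), the terms of order $v^2$ in \eqref{eq:AB} give $\alpha=-\rho$, so $\rho$ is simple with $m=2$. In case (ii), $f_u=0$ on $\ell$ by \eqref{eq:line}, so \eqref{eq:g} and \eqref{eq:AB} give $2Q_v=5\rho-\alpha$ on $\ell$. For the double root, $Q$ would have a simple zero along $\ell$, while $2Q_v-\alpha-\lambda$ and $\lambda-\rho$ vanish there. Dividing \eqref{eq:AB} by $Q$ would give a regular linear ODE for $B$, so $B\equiv0$. Dividing \eqref{eq:tr} by $Q$ would then give $\lambda\equiv\rho$, and $g$ would be flat.

Let $b$ be the other root. The decomposition of $\sigma$ into eigenvectors of $\lie_w$ is
\[
\sigma=\sigma_0+L_0\sigma_0,\qquad\sigma_0=\frac{L-b\Id}{\rho-b}\,\sigma,\qquad L_0=(\rho\Id-L)(L-b\Id)^{-1}.
\]
Only $\sigma_0$ is non-degenerate at $p$. Its metric $g_0$ satisfies $g=g_0[\Id+L_0]$. After dividing $w$ by $\rho-b$, we have $\lie_wL_0=L_0$ and $\lie_wg_0=(3-m)g_0$.

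The discriminants of $L$ and $L_0$ differ by a non-vanishing factor, and $d\tr L_0$ is a non-zero multiple of $d\tr L$ at $p$. So $(g_0,L_0)$ is in the same case, (i) or (ii), as $(g,L)$. From now on $f,\lambda,A=\eps,B$ and the coordinates refer to $(g_0,L_0)$. Then $w=P(u)\partial_u+Q(v)\partial_v$, with
\begin{equation}\label{eq:hom}
2P'=2-m,\quad 2BQ'-B'Q=(2-m)B,\quad w(\lambda)=\lambda,\quad (fP)_u+(fQ)_v=(3-m)f .
\end{equation}
On $\ell$ we have $\lambda=0$, and $Q=0$ as before.

\paragraph{Case (i).} Here $P$ is constant. Choose $u(p)=0$, and choose $v$ so that $\omega=\omega_0v$ with $\omega_0$ real or imaginary. Then $Q=qv$ for a constant $q$. From $w(x)=x$, $w(y)=y$ and \eqref{eq:char2} we get
\[
(q+\eps\omega_0P)\,vx_v=x,\qquad(q-\eps\omega_0P)\,vy_v=y .
\]
Being smooth, $x$ and $y$ are monomials in $v$ of positive degree, or zero. As $x-y=2\omega_0vf$, we may choose the sign of $\omega_0$ so that
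\[
x=c_1ve^{\eps\omega_0u},\qquad y=c_2v^ke^{-k\eps\omega_0u},\qquad c_1\ne0 .
\]
If $c_2=0$ or $k=1$, then $f_v=0$ and $g_0$ is flat. This includes imaginary $\omega_0$, where $y=\bar x$. Otherwise the coordinates $\eps\omega_0u$ and $c_1v/2$ give (D). They are uniquely determined by $(g_0,L_0)$.

\paragraph{Case (ii).} Since $f_u=0$ on $\ell$, Equations~\eqref{eq:hom} give $q:=Q'(0)=2-m/2$ and $P'=q-1$.

Suppose that $q=0$, and translate $u$ so that $P=-u$. Then $(fQ)_v=uf_u=\eps u\lambda_v$, so $Qf=\eps u\lambda$. Equations~\eqref{eq:null} and \eqref{eq:hom} also give $Q\lambda_u=B(f+uf_u)$. Multiplying $w(\lambda)=\lambda$ by $uQ$, we obtain
\[
u^2B\,(f+uf_u)=\eps Q^2(uf_u-f).
\]
If $Q(v_n)\ne0$ for a sequence $v_n\to0$, then $B(v_n)/Q(v_n)^2\to-\eps/u^2$ for all $u$ in an interval, which is absurd. So $Q\equiv0$, $\lambda\equiv0$, and $g_0$ is flat.

Hence $q\ne0$, and we may assume $Q=qv$. Put $k=2/q$. Then $vB'=kB$. If $B\not\equiv0$, then $k\ge3$ is an integer. If $B\equiv0$, then $\lambda=\lambda(v)\not\equiv0$ and $2v\lambda'=k\lambda$, so $k\ge4$ is an even integer. In both cases we can write $B=4\eps\beta v^k/(k-2)^2$. After a translation of $u$, we have $p=(u_0,0)$, $kw=(2-k)u\partial_u+2v\partial_v$ and $w(f)=0$.

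Use $w(f)=0$ and $w(\lambda)=\lambda$ to eliminate the $v$-derivatives from \eqref{eq:null}. With $\nu=k/(k-2)$, this gives
\[
f_{uu}=\beta v^{k-2}(u\partial_u+\nu+1)(u\partial_u+\nu)f .
\]
For small $v$, this is a regular linear ODE on an interval containing $0$ and $u_0$. So $f$ extends smoothly to $u=0$. The extension still satisfies $w(f)=0$, since $w$ preserves the ODE. Consequently $f(0,v)$ is constant, and we rescale $v$ to make it $1$. Likewise $f_u(0,v)=\nu Cv^{k/2-1}$ for a constant $C$, and smoothness forces $C=0$ for odd $k$.

The solution with these initial values is the function $f$ of (E), and $\lambda$ is then determined by \eqref{eq:null}. We have $k\ne4$ because $m\ne3$. We have $C^2\ne\beta$ by (F3), because $\det L_0$ is a multiple of $C^2-\beta$. The only freedom left in the coordinates is $(u,v)\to(-u,-v)$.

\subsection{Normal forms (S)}\label{sec:S}

Now let $\dim V\ge3$. By (b) and Theorem~\ref{thm:killing}, every neighborhood of $p$ contains an open set $U$ without local Killing fields. By \cite[Theorem~1 and Lemma~1]{BMM}, $\dim\pa=1$ on every connected open subset of $U$. After shrinking $U$, Proposition~\ref{prop:known}(b) applies there. So, by (F1), $V=\sol$ near $p$ has a basis $\sigma_1,\sigma_2,\sigma_3$ of eigenvectors of $\lie_w$, corresponding on $U$ to $\Id,L_2,L_3$. The eigenvalues are proportional to $(\mu_1,\mu_2,\mu_3)=(5,2,-4)$.

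The determinant at $p$ is a non-zero quadratic form on $\sol$. Call the plane $\langle\sigma_i,\sigma_j\rangle$ \emph{good} if this form does not vanish on it. At least one of the three planes is good. A good plane contains a metric of pencil type without Killing fields, hence one of (A)--(E). The roots of its polynomial $\chi$ are distinct, so it is analytic. By (F1) all the $\sigma_i$ are analytic near $p$, and we choose $U$ within this neighborhood.

In a good plane, the root $a$ with $(L-a\Id)\sigma\in\R\sigma_i$ has exponent $3\mu_i/(\mu_i-\mu_j)$. It is an eigenvalue of $L(p)$ exactly when $\sigma_i$ is degenerate at $p$. The list (A)--(E) restricts the exponent of a simple root that is an eigenvalue of $L(p)$:
\begin{itemize}
\item for a simple eigenvalue, it is $2-2/n$;
\item for a double eigenvalue, it is an integer or at least $8/3$;
\item if the discriminant of $L$ vanishes identically, it is less than $4$.
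\end{itemize}
In $\langle\sigma_1,\sigma_2\rangle$ the discriminant vanishes on $U$, hence identically.

\emph{Let $\sigma_1$ be non-degenerate at $p$.} Then $\langle\sigma_1,\sigma_2\rangle$ is good, with exponents $5$ and $-2$, so it is of type (C2). Thus $\sigma_2\sigma_1^{-1}$ is a Jordan block whose eigenvalue has non-zero differential at $p$. Take coordinates with $A=\pm1$, $B=0$ and $\lambda=v$. They are unique up to $u\to\pm u+\mathrm{const}$, so we may assume that on $U$ they are those of Proposition~\ref{prop:known}(b). By analyticity $f=u+v^2$ near $p$, and $g=g_K$.

\emph{Let $\sigma_1$ be degenerate at $p$.} Its exponent in $\langle\sigma_1,\sigma_2\rangle$ is $5$, so this plane is not good. If $\langle\sigma_1,\sigma_3\rangle$ were not good either, the determinant of $\sum K_i\sigma_i$ at $p$ would be a non-zero multiple of $K_2K_3$. In $\langle\sigma_2,\sigma_3\rangle$, a root of exponent $2$ would then be a simple eigenvalue, which is impossible.

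So $\langle\sigma_1,\sigma_3\rangle$ is good, with exponents $5/3$ and $4/3$. It must be of type (A), with one block of order $6$ and the other regular or of order $3$. After changing the sign of $\sigma_3$ if necessary, the eigenvalues of $\sigma_3\sigma_1^{-1}$ are therefore $s^3$ and $r^{-6}$, in analytic coordinates with $p=(s_0,0)$. The map $(u,v)\to(k^2u,kv)$ multiplies $L_3$ by $k^3$, so we may still assume $\sigma_3\sigma_1^{-1}=L_3$ on $U$. Comparing with the eigenvalues $(v\pm\sqrt{3u})^3$, we see that on $U$ the coordinates $(u,v)$ are as in (S2). By analyticity, $g$ is the pullback of some $g_K$ near $p$.

In both cases $K_1K_2K_3\ne0$, since $\dim V=3$. With $k=l^3$, the map $(u,v)\to(k^2u,kv)$ acts by
\begin{equation}\label{eq:K}
(K_1,K_2,K_3)\mapsto(l^{-5}K_1,\,l^{-2}K_2,\,l^4K_3).
\end{equation}
This gives $K_1=1$ in (S1) and, using only $k>0$, $K_1=\pm1$ in (S2). The proof of (b)$\Rightarrow$(c) is complete.

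\subsection{The normal forms are mutually non-isometric}

An isometry of two listed germs preserves the line $\R w$. Hence it preserves $\dim V$ and the case distinctions made above, so the germs belong to the same family.

In (A)--(C), the isometry preserves the normalized field $w$, up to sign if $\alpha=0$. A change of sign produces the first involution of the theorem. The field $w$ determines $L$ and $\chi$, and hence the blocks. It also determines $(\rho,u_0,F,W)$, since no choices remained in the proofs of Lemmas~\ref{la:simple} and~\ref{la:glue}.

In (D) and (E), the pair $(g_0,L_0)$ is determined by $(g,p)$. As we saw, it fixes the coordinates, up to the second involution in (E).

In (S), the isometry preserves each line $\R\sigma_i$, so (S1) and (S2) are distinct. It multiplies $L_2$ and $L_3$ by constants, and hence also each of the functions
\[
\tfrac12\tr L_2=v,\qquad(\det L_3)^{1/3}=v^2-3u,\qquad\tfrac12\tr L_3=4v^3-3v(v^2-3u).
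\]
This forces $(u,v)\to(k^2u,kv)$. In (S2) we have $k>0$, since $v\to+\infty$ at the base point. By \eqref{eq:K} and the normalization of $K_1$, we get $k=1$. So the constants $K_i$ and the base points agree. \qed

\subsection{Proof of Corollary~\ref{cor}}

(i) All normal forms other than (C4) are analytic, and (C4) is Lorentzian. In (C4), the discriminant of $L$ (if $c_1\ne0$) or the curvature (if $c_1=0$) vanishes identically on exactly one side of $v=1$. By (F1), this is impossible for an analytic metric.

(ii) In (C), the field at the base point is $(\alpha+\rho)u_0\,\partial_u+\chi(\rho)\partial_v$ if $W(\rho)=0$, which holds whenever $\chi(\rho)=0$. At the roots occurring in (C2)--(C4) we have $\alpha+\rho\ne0$. So $w$ vanishes at the base point exactly in the following cases.
\begin{center}
\begin{tabular}{l|l}
normal form & eigenvalues, up to a factor\\\hline
(A) with singular blocks of orders $n_1,n_2$ & $(n_2,-n_1)$\\
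(B) with a singular block & $(i,-i)$\\
(C3) with $u_0=0$ & $(1,2-m)$\\
(C4) with $u_0=0$ & $(1,0)$\\
(E) with $u_0=0$ & $(2,2-k)$\\
(S2) with $s_0=0$ & $(2,-1)$
\end{tabular}
\end{center}
The two exponents add up to $3$, so in the first line $\frac1{n_1}+\frac1{n_2}=\frac12$, and $\{n_1,n_2\}$ is $\{4,4\}$ or $\{3,6\}$. Both occur in either signature. Only (A) and (S) contain definite metrics. All the zeros are non-degenerate except in (C4). There $P=u(3+o(1))$ and $Q(0,v)=(v-1)^2$, so that zero is isolated too. \qed

\end{document}
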